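\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\GP{\mathrm{GPerm}^{[p]}}
\def\F{\mathbb{F}}
\def\d{\mathrm{d}}
\def\hf{\tfrac12}
\def\qt{\tfrac14}
\allowdisplaybreaks[1]

\begin{document}

\title{Operations that Preserve the Extended Graph Permanent\\ but not the Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended graph permanent is known to be invariant under completion, twist and duality, all of which preserve the Feynman period. We prove that it is invariant under two further operations on $4$-regular graphs, which can change the period. We also prove, at all odd primes, three of the four coincidences between graphs of different periods that Crump observed up to eight loops, and we find a new one at seven loops. As a consequence, the extended graph permanent fails to determine the period at every loop order from six on, and arbitrarily many distinct periods can share one extended graph permanent.
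\end{abstract}

\section{Introduction}

Let $\Gamma$ be a $4$-regular graph with $\ell+2$ vertices. Deleting a vertex leaves a $4$-point $\phi^4$ graph $G$ with $\ell$ loops. We call $\Gamma$ \emph{primitive} if its only edge cuts of size at most four are those around single vertices. In that case $G$ has a convergent Feynman period, which does not depend on the deleted vertex. A primitive graph is \emph{irreducible} if it has no $3$-vertex cut. We use the names $P_{\ell,i}$ from the census of irreducible graphs in \cite{Sphi4}, and write $C^N_{a,b}$ for circulant graphs. The graphs $C^N_{1,2}$ are the completed zig-zags.

Let $p=2n+1$ be an odd prime. Orient $G$, delete one row of its signed incidence matrix, and repeat each remaining row $2n$ times and each column $n$ times. The permanent of the result modulo $p$ is $\GP(\Gamma)$. The sequence of these residues is the \emph{extended graph permanent}, introduced by Crump \cite{Crump} as an extension of \cite{CDY}. Reversing an edge multiplies the sequence by $(-1)^n$. As in \cite{Crump}, two sequences that differ by this factor are regarded as equal.

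The main theorem of \cite{Crump} is that this sequence is invariant under completion, the Schnetz twist and planar duality. It is also multiplicative, up to a factor $-1$, when two graphs are glued along a triangle whose edges are then removed. Panzer and Yeats \cite{PY} showed that its square is determined by the Martin sequence. Up to a sign at each prime, this adds the Fourier split of \cite{HSSY} to the list. Every one of these operations preserves the period. They therefore cannot account for the following graphs of different periods, whose extended graph permanents were found in \cite[Appendix A]{Crump} to agree for $p\le101$:
\begin{equation}\label{list}
P_{6,1},\,P_{6,4};\qquad P_{8,1},\,P_{8,10},\,P_{8,40};\qquad P_{8,3},\,P_{8,32};\qquad P_{8,6},\,P_{8,39}.
\end{equation}

Here we extend Crump's theorem to operations that do not preserve the period. A \emph{block} is a graph with four terminals $1,2,3,4$ of degree two, all other vertices having degree four. Identifying the terminals of two blocks $X$ and $Y$ in order gives a $4$-regular graph $[X,Y]$. Let $Q$ be the cycle $1234$. Let $S$ consist of the edges $12$ and $34$ and one more vertex joined to all four terminals. We add \emph{layers} to a block $X$ in two ways.
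\begin{itemize}
\item In $\kappa X$, two new vertices are each joined to terminals $2$ and $4$, and replace them as terminals.
\item In $\xi X$, there are four new terminals, and the $i^\text{th}$ is joined to the old terminals $i-1$ and $i$ (modulo $4$).
\end{itemize}
Any sequence $w$ of layers gives a \emph{layered graph} $\Lambda_w=[Q,wQ]$.

We \emph{unfold} $\Lambda_w$ into a \emph{strip} $\Sigma_w$ as follows. Start with a path on four terminals, in the order $a,c,b,o$. At every stage exactly one of $a,b,c$ has degree one. To \emph{advance} one of the other two, join it to that terminal, then attach a pendant edge to it and pass its name to the new end. Going through the layers of $w$ in order, advance $b,a$ for each $\kappa$, and advance $b,a,c,a$ for each $\xi$. Finally add the edges $ab,ac,ao,bo,co$. The result $\Sigma_w$ is $4$-regular and has as many vertices as $\Lambda_w$.

\begin{theorem}\label{main} The extended graph permanent is invariant under the following operations.
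\begin{itemize}
\item Unfolding: $\Lambda_w$ and $\Sigma_w$ have equal extended graph permanents, for every sequence $w$ of layers. In particular, so do $C^{2m}_{1,m-1}$ and $C^{2m}_{1,2}$ for all $m\ge3$. (Theorem \ref{unfold})
\item Recapping: $[X,\xi^kY]$ and $[\kappa X,\xi^{k-1}\kappa Y]$ have equal extended graph permanents, for all $X,Y\in\{Q,S\}$ and $k\ge1$. (Theorem \ref{recap})
\end{itemize}
\end{theorem}

\noindent Together with one further calculation, this settles the first three sets in \eqref{list}. It also gives an identity that is not recorded in \cite{Crump}.

\begin{theorem*}[Theorem \ref{small}] The extended graph permanents agree within each of the sets
$$\{P_{6,1},P_{6,4}\},\qquad\{P_{8,1},P_{8,10},P_{8,40}\},\qquad\{P_{8,3},P_{8,32}\}.$$
Further, $\GP(P_{7,8})=-\GP(P_{4,1})^2$ for all odd primes $p$, up to the orientation sign. \end{theorem*}

We have not been able to prove the last pair in \eqref{list}.

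Crump conjectured that equal periods force equal extended graph permanents, and noted from \eqref{list} that the converse appears to fail. We show that it fails at every loop order from six on. This also shows that neither operation in Theorem \ref{main} is a consequence of period preserving ones.

\begin{theorem*}[Theorem \ref{periods} and Corollary \ref{converse}] For every $\ell\ge6$ there are two primitive $\phi^4$ graphs with $\ell$ loops, equal extended graph permanents and different periods. For even $\ell$ they can be chosen irreducible, with a ratio of periods that grows exponentially in $\ell$. \end{theorem*}

The method is to treat coefficient extraction as integration over a projective line, imitating the conformal symmetry used for periods in \cite{Sphi4}. A block is then a polynomial in a cross-ratio, and a quadratic change of this variable turns layers into strips. The strips are modelled on Schnetz's sequential graphs \cite{Sgf}. Diagonalizing an operator that builds a graph is a standard device for fishnet graphs \cite{GKK}. The Wronskian identity used for $P_{8,10}$ is equivalent to one given by Almkvist \cite{Alm}, based on a construction of Yifan Yang. At six loops, related congruences between binomial sums and the coefficients of $\eta(2z)^{12}$ are proved in \cite{MOS}; we make no use of modular forms. The classical hypergeometric formulas that we quote can be found in \cite{AAR}.

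\section{The Extended Graph Permanent as a Coefficient}

Fix $p=2n+1$. Unless stated otherwise we work over $\F_p$. We write $f\doteq g$ if $f=(-1)^{kn}g$ for an integer $k$ that depends only on the graphs involved, and not on $p$ or on any other index. Put
$$c_j=\frac{(1/2)_j}{j!}=\frac1{4^j}\binom{2j}{j},$$
where $(x)_j$ is the rising factorial. Since $n\equiv-1/2$, we have $c_j\equiv(-1)^j\binom nj$ for $0\le j<p$. Thus $(1-y)^n=\sum_jc_jy^j$, $c_{n-j}\doteq c_j$, and $c_j\equiv0$ for $n<j<p$.

\subsection{Covariants}

For a polynomial $f$, write $\int f\,\d x$ for the coefficient $[x^{2n}]f$. Let $x_{ij}=x_i-x_j$. A \emph{covariant} of degree $(e_1,\dots,e_r)$ is a polynomial $F$, of degree at most $e_i$ in $x_i$, such that
$$F(gx_1,\dots,gx_r)\prod_i(\gamma x_i+\delta)^{e_i}=F(x_1,\dots,x_r)\quad\text{for all }g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\mathrm{SL}_2(\overline{\F}_p).$$
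Products of differences $x_{ij}$ are covariants, and every covariant is homogeneous. Setting $x_i=\infty$ means taking the coefficient of $x_i^{e_i}$.

A covariant is determined by its restriction to any setting of three variables to $0,1,\infty$. In particular, put
$$U=x_{12}x_{34},\qquad V=x_{14}x_{32},\qquad\text{so that}\quad U-V=x_{13}x_{24}.$$
Then the covariants of degree $(e,e,e,e)$ are exactly the homogeneous polynomials of degree $e$ in $U$ and $V$. They are invariant under double transpositions of the variables.

\begin{lemma}\label{cov}
If $F$ is a covariant and $e_1=4n$, then $\int F\,\d x_1$ is a covariant. If all $e_i=4n$, then integrating out all variables but $x_i,x_j,x_k$ gives $\langle F\rangle\,(x_{ij}x_{ik}x_{jk})^{2n}$, for a constant $\langle F\rangle$ independent of $i,j,k$.
\end{lemma}

\begin{proof}
For $2n<k\le4n$ we have $\binom k{2n}\equiv0$. Hence $\int$ is translation invariant on polynomials of degree at most $4n$. It is also invariant under $f(x)\mapsto x^{4n}f(-1/x)$. These substitutions generate the group, which proves the first claim.

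A covariant of degree $(4n,4n,4n)$ is a multiple of $(x_{ij}x_{ik}x_{jk})^{2n}$. To exchange one retained variable for another, integrate out all but four. The result is invariant under double transpositions, and these permute the four variables transitively.
\end{proof}

For an oriented graph $X$ let $F_X=\prod_{uv\in E(X)}x_{uv}^n$.

\begin{lemma}\label{coef}
If $\Gamma$ is $4$-regular with $\ell+2$ vertices, then $\GP(\Gamma)\doteq(-1)^\ell\langle F_\Gamma\rangle$.
\end{lemma}

\begin{proof}
Set the variable of the deleted vertex to $\infty$, and the variable of the deleted row to $0$. Up to the orientation sign, $F_\Gamma$ becomes the product, over all columns, of the corresponding linear forms in the other $\ell$ variables. Each row occurs $2n$ times, so the permanent is $(2n)!^\ell$ times the coefficient of $\prod_vx_v^{2n}$. This coefficient is $\langle F_\Gamma\rangle$, and $(2n)!\equiv-1$.
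\end{proof}

We will only compare graphs with equal $\ell$, so the factor $(-1)^\ell$ plays no role.

\subsection{Blocks}

Integrating out the non-terminal vertices of a block $X$ from $F_X$ gives a covariant of degree $(2n,2n,2n,2n)$, which we also call $X$. Write
$$X=\sum_{m=0}^{2n}X_mM_m,\qquad M_m=U^mV^{2n-m}.$$
At $(x_1,x_2,x_3,x_4)=(0,t,\infty,1)$ this is $X(t)=\sum X_mt^m$. For example $Q(t)\doteq t^n$. The layers $\kappa$ and $\xi$ act linearly on these covariants, and
\begin{equation}\label{pair}
\langle F_{[X,Y]}\rangle=\langle X,Y\rangle:=[t^{2n}]X(t)Y(t).
\end{equation}

Let $W$ be the space of polynomials $f=\sum f_js^j$ of degree at most $n$. Our change of variable is
$$f^\sharp(t)=t^nf(s),\qquad s=-\frac{(1-t)^2}{4t}.$$
Thus $Q\doteq1^\sharp$. For polynomials $h=\sum h_ks^k$ of degree at most $2n$ define
$$\mu(h)=\sum_kc_kh_k,\qquad\nu(h)=\int(1-s)^nh(s)\,\d s.$$
The constant term of $s^k$ as a Laurent polynomial in $t$ is $c_k$. Hence
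\begin{equation}\label{sharp}
\langle f^\sharp,g^\sharp\rangle=\mu(fg).
\end{equation}

\section{Invariance Under Unfolding and Recapping}

\subsection{Strips}

Define operators $A,B,C$ on $W$ by sending $f$ to $\int\omega(y)f(y)(y-s)^n\,\d y$, where $\omega(y)$ is $y^n$, $y^n(1-y)^n$ and $(1-y)^n$ respectively. In coefficients,
\begin{equation}\label{ABC}
\begin{gathered}
(Af)_j=c_jf_j,\qquad(Bf)_j=c_j\sum_{i\le j}c_{j-i}f_i,\\
(Cf)_j=c_j\,\nu(s^{n-j}f)\doteq c_j\sum_{i\ge j}c_{i-j}f_i.
\end{gathered}
\end{equation}
For a sequence $w$ of layers, let $\hat w$ be the operator obtained by replacing $\kappa$ with $AB$ and $\xi$ with $ACAB$.

\begin{lemma}\label{strip}
$\langle F_{\Sigma_w}\rangle\doteq\mu(\hat w1)$.
\end{lemma}

\begin{proof}
At each stage of the construction, two terminals $i,k\in\{a,b,c\}$ have degree two and the other two have degree one. Integrating out the non-terminals gives $x_{ik}^n\,g$, where $g$ is a covariant of degree $(n,n,n,n)$. We identify $g$ with an element of $W$ by setting $(x_a,x_b,x_c,x_o)=(1,\infty,0,s)$. For the initial path, $g\doteq1$.

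Let $j$ be the third of $a,b,c$. Advancing $i$ produces
$$\int(y-x_i)^n(y-x_j)^n(y-x_k)^n\,g|_{x_i=y}\,\d y,$$
up to the orientation sign, and we write this as $x_{jk}^ng'$. Both $g$ and $g'$ are invariant under the double transposition $(io)(jk)$. So we may compute $g'$ with $x_i=s$, and with $x_j$ and $x_k$ occupying the same two of the points $1,\infty,0$ as before. This gives $g'\doteq Ag$, $Bg$ or $Cg$, according as $i=a$, $b$ or $c$.

Adding the last five edges gives $\int s^n(1-s)^ng(s)\,\d s\doteq\mu(g)$.
\end{proof}

\subsection{The layer $\kappa$}

Let $P_m$ be the Legendre polynomial, and put
$$\beta_j(m)=(-4)^j\binom{m+j}{2j},\qquad\varphi_j(m)=c_j\beta_j(m)=(-1)^j\binom mj\binom{m+j}j.$$
For $j<p$, the residue of $\varphi_j(m)$ depends only on $m(m+1)$ modulo $p$. It is therefore unchanged by $m\mapsto2n-m$. Let $h_m(u,v)=\sum_ic_ic_{m-i}u^iv^{m-i}$. Over $\mathbb Q$ we have the classical formulas
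\begin{equation}\label{clausen}
h_m(t,1)=t^{m/2}P_m\Big(\frac{1+t}{2\sqrt t}\Big),\qquad P_m(x)^2=\sum_jc_j\varphi_j(m)(1-x^2)^j,
\end{equation}
the second being a case of Clausen's formula. Note that $1-x^2=s$ when $x=(1+t)/2\sqrt t$. For $0\le m\le2n$, let $\Pi_m\in W$ be the reduction modulo $p$ of $P_m(x)^2$ as a polynomial in $s=1-x^2$. Then $\Pi_{2n-m}=\Pi_m$. For a block $X$ define
$$T_X=\sum_mX_m\Pi_m\in W.$$

\begin{proposition}\label{kappa}
We have $\kappa X\doteq(T_X)^\sharp$ and
\begin{equation}\label{TX}
T_X\doteq\sum_{j=0}^nc_j^2\,\langle X,(s^{n-j})^\sharp\rangle\,s^j.
\end{equation}
If $X=f^\sharp$, then $T_X\doteq ABf$.
\end{proposition}

\begin{proof}
For $0\le m\le2n$,
\begin{equation}\label{star}
\int y^m(y-u)^n(y-v)^n\,\d y=h_m(u,v),\qquad h_{2n-m}(u,v)=(uv)^{n-m}h_m(u,v).
\end{equation}
Hence $(\kappa M_m)(t)\doteq t^{n-m}h_m(t,1)^2=\Pi_m^\sharp$, by \eqref{clausen}.

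Next, $(1-t)^{2n-2j}\equiv(1-t)^{-2j-1}$ modulo $t^p$, and $4^n\equiv1$. So for $j\le n$,
$$(s^{n-j})^\sharp=(-4)^{j-n}t^j(1-t)^{2n-2j}\doteq\sum_{m=0}^{2n}\beta_j(m)t^m.$$
This polynomial is palindromic, so $\langle X,(s^{n-j})^\sharp\rangle\doteq\sum_mX_m\beta_j(m)$. Since $\Pi_m=\sum_jc_j^2\beta_j(m)s^j$, we obtain \eqref{TX}.

If $X=f^\sharp$, then \eqref{sharp} gives $\langle X,(s^{n-j})^\sharp\rangle=\sum_ic_{i+n-j}f_i\doteq\sum_{i\le j}c_{j-i}f_i$. Now compare with \eqref{ABC}.
\end{proof}

\subsection{The layer $\xi$}

The second layer rests on an identity in characteristic zero. It says that two polynomials, different in general, have the same norm. We will use the Pfaff--Saalsch\"utz sum
\begin{equation}\label{PS}
{}_3F_2(-N,\alpha,\beta;\gamma,1+\alpha+\beta-\gamma-N;1)=\frac{(\gamma-\alpha)_N(\gamma-\beta)_N}{(\gamma)_N(\gamma-\alpha-\beta)_N}.
\end{equation}

\begin{lemma}\label{norm}
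Let $0\le m\le m'$ be integers, let $\delta=m'-m$, and put
$$R(y)=\sum_{j=0}^m\binom mj\binom{m'+j}jc_j(y-1)^j.$$
Then, as real integrals, $\displaystyle\int_0^1\big(x^\delta R(x^2)\big)^2\d x=\int_0^1\big(P_m(x)P_{m'}(x)\big)^2\d x$.
\end{lemma}

\begin{proof}
Let $J_k(y)=P_k^{(0,\delta-1/2)}(2y-1)$ be the Jacobi polynomial. The functions $x^\delta J_k(x^2)$ are orthogonal on $[0,1]$, with squared norms $1/(4k+2\delta+1)$. The same holds for the functions $P_{2k+\delta}(x)$. For $0\le k\le m$, the first family spans a space containing $x^\delta R(x^2)$, and the second a space containing $P_mP_{m'}$. It therefore suffices to show that corresponding inner products agree.

Adams' formula for the integral of three Legendre polynomials states that
\begin{equation}\label{adams}
\int_0^1P_mP_{m'}P_{2k+\delta}\,\d x=\frac{c_k\,c_{k+\delta}\,c_{m-k}}{(2m'+2k+1)\,c_{m'+k}}.
\end{equation}
Rodrigues' formula and integration by parts give
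\begin{equation}\label{moment}
\int_0^1x^{2\delta}(x^2-1)^jJ_k(x^2)\,\d x=\frac{(-1)^{j+k}}2\binom jk\frac{j!}{(\delta+k+\hf)_{j+1}}.
\end{equation}
Summing over $j$, we find that $\int_0^1x^{2\delta}R(x^2)J_k(x^2)\,\d x$ equals
$$\binom mk\frac{(m'+1)_k\,c_k}{2(\delta+k+\hf)_{k+1}}\;{}_3F_2\big(k-m,\,k+\hf,\,m'+k+1;\ k+1,\,\delta+2k+\tfrac32;\ 1\big).$$
By \eqref{PS}, the series is
$$\frac{(\hf)_{m-k}\;m'!\;k!}{(k+\delta)!\;m!\;(\delta+2k+\frac32)_{m-k}}.$$
The product is $c_kc_{m-k}(m'+k)!\big/\big(2(k+\delta)!\,(\delta+k+\hf)_{m+1}\big)$, which is the right side of \eqref{adams}.
\end{proof}

\begin{proposition}\label{xi}
For all blocks $X$ and $Y$,
$$\langle\xi X,Y\rangle\doteq\nu(T_XT_Y)\qquad\text{and}\qquad\xi X\doteq(AC\,T_X)^\sharp.$$
\end{proposition}

\begin{proof}
By linearity, the first claim amounts to $\langle\xi M_{m'},M_m\rangle\doteq\nu(\Pi_m\Pi_{m'})$. Write $x_i$ for the new terminals and $w_i$ for the old ones. The left side is $\doteq\langle F\rangle$, where
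$$F=M_m(x)\,M_{m'}(w)\prod_{i=1}^4(x_i-w_{i-1})^n(x_i-w_i)^n.$$
By Lemma \ref{cov}, we may relabel by any reflection of the cycle $x_1w_1x_2\cdots w_4$. The reflection fixing $x_1$ replaces $m$ by $2n-m$. The one fixing $w_1$ replaces $m'$ by $2n-m'$. The one exchanging $x_1$ and $w_1$ exchanges $m$ and $m'$, up to these replacements. The right side has the same symmetries, so we may assume $m\le m'\le n$.

Set $x_1=0$ and $x_3=\infty$, and integrate out $x_2$ and $x_4$ by \eqref{star}. Put $N=2n-m'$, $D=m+m'$ and
$$u(y,z)=h_m(y,z)(y-z)^{m'}=\sum_ku_ky^kz^{D-k},\qquad\text{so}\quad u_{D-k}=(-1)^{m'}u_k.$$
Then $\langle F\rangle$ is the coefficient of $(w_1w_2w_3w_4)^{2n}$ in
$$(w_1w_4)^n(w_3w_4)^{n-m}\,u(w_1,w_2)\,u(w_3,w_4)\,(w_1-w_4)^N(w_3-w_2)^N.$$
Take the term $u_i$ from $u(w_1,w_2)$ and the term $u_k$ from $u(w_3,w_4)$. They contribute only if $k=i+n$. We must then take $w_4^{k-m'}$ from $(w_1-w_4)^N$, and $w_3^{m-i}$ from $(w_3-w_2)^N$. As $N\equiv-1-m'$, the coefficients of these terms are $\binom k{m'}$ and $(-1)^{m'}\binom{D-i}{m'}$. With $k'=D-i$ and $\delta=m'-m$, we obtain
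$$\langle F\rangle=\sum_{k+k'=D+n}u_k\binom k{m'}u_{k'}\binom{k'}{m'}=[y^{n-\delta}]\Big(\frac1{m'!}\frac{\d^{m'}}{\d y^{m'}}u(y,1)\Big)^2.$$
The generating function $\sum_mh_m(y,1)v^m=(1-vy)^{-1/2}(1-v)^{-1/2}$ shows that $h_m(y,1)=\sum_j\binom mjc_j(y-1)^j$. So the polynomial being squared is the $R(y)$ of Lemma \ref{norm}, and $\langle F\rangle=[x^{2n}]\big(x^\delta R(x^2)\big)^2$.

If $q(x)$ has $p$-integral coefficients and degree at most $4n$, then $p\int_0^1q\,\d x\equiv[x^{2n}]q$. This applies to both sides of Lemma \ref{norm}, so $\langle F\rangle=[x^{2n}]P_m^2P_{m'}^2$. Finally, for $j\le2n$ we have $[x^{2n}](1-x^2)^j=(-1)^n\binom jn\equiv\nu(s^j)$. This proves the first claim.

For the second claim, expand $T_Y$ by \eqref{TX} and use \eqref{ABC}:
$$\nu(T_XT_Y)\doteq\sum_jc_j^2\,\nu(s^jT_X)\,\langle Y,(s^{n-j})^\sharp\rangle=\langle Y,(AC\,T_X)^\sharp\rangle.$$
This holds for every $Y=M_m$, and the pairing \eqref{pair} is non-degenerate.
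\end{proof}

\begin{theorem}\label{unfold}
For every sequence $w$ of layers, $\Lambda_w$ and $\Sigma_w$ have equal extended graph permanents. In particular this holds for $C^{2m}_{1,m-1}$ and $C^{2m}_{1,2}$, for all $m\ge3$.
\end{theorem}

\begin{proof}
By Propositions \ref{kappa} and \ref{xi}, $\kappa f^\sharp\doteq(ABf)^\sharp$ and $\xi f^\sharp\doteq(ACABf)^\sharp$. Hence $wQ\doteq(\hat w1)^\sharp$, and $\langle Q,wQ\rangle\doteq\mu(\hat w1)$ by \eqref{sharp}. Lemmas \ref{coef} and \ref{strip} complete the proof of the first claim.

Take $w=\kappa^{m-2}$. Then $\Lambda_w$ is a cyclic sequence of $m$ pairs of vertices, with consecutive pairs completely joined. This is $C^{2m}_{1,m-1}$. In $\Sigma_w$, let $a_0,a_1,\dots$ and $b_0,b_1,\dots$ be the successive vertices named $a$ and $b$. The cyclic order $o,c,b_0,a_0,b_1,a_1,\dots$ exhibits $\Sigma_w$ as $C^{2m}_{1,2}$.
\end{proof}

\subsection{Recapping}

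For $f\in W$ let $f^*=s^nf(1/s)$. From \eqref{ABC},
\begin{equation}\label{rev}
(Af)^*\doteq Af^*,\quad(Bf)^*\doteq Cf^*,\quad(Cf)^*\doteq Bf^*,\quad\mu(f^*g^*)\doteq\nu(fg).
\end{equation}
We show that $T_Q$ and $T_S$ are fixed by this reversal. For $T_S$, and again in Section \ref{theta}, we need the rational numbers
$$d_l=\sum_j\frac{(1/4)_j}{j!}\varphi_j(l).$$
For $l\le2n$ they are $p$-integral and satisfy $d_{2n-l}\equiv d_l$.

\begin{lemma}\label{caps}
We have $T_Q\doteq\sum_{j=0}^nc_j^3s^j$ and $T_S\doteq\sum_{j=0}^nc_j^2d_{2j}s^j$. Hence $T_Q^*\doteq T_Q$ and $T_S^*\doteq T_S$.
\end{lemma}

\begin{proof}
The first formula is $T_Q\doteq AB1$. By \eqref{star}, $S(t)\doteq t^nh_n(t,1)$. Using $\Pi_{n+m}=\Pi_{n-m}$ we get $T_S\doteq\sum_jc_j^2\sigma_js^j$, where
$$\sigma_j=\sum_{m=0}^nc_mc_{n-m}\beta_j(m).$$
We now work with power series in $\sin^2\theta$ over $\mathbb Q$. For every $m$, integer or not, $\sum_j\beta_j(m)\sin^{2j}\theta=\cos((2m+1)\theta)/\cos\theta$. With \eqref{clausen} this gives
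\begin{align*}
\sum_j\sigma_j\sin^{2j}\theta&=P_n(\cos\theta)\,\frac{\cos((n+1)\theta)}{\cos\theta}\\
&={}_2F_1\big(-\tfrac n2,\tfrac{n+1}2;1;\sin^2\theta\big)\sum_j\beta_j(\tfrac n2)\sin^{2j}\theta.
\end{align*}
For $j\le n$, the $j^\text{th}$ coefficient on the right is a polynomial in $n$ with $p$-integral coefficients. We may therefore replace $n$ by $-1/2$. So $\sigma_j$ is congruent to the $j^\text{th}$ coefficient of $\Phi(\sin^2\theta)\cos(\theta/2)/\cos\theta$, where $\Phi(z)={}_2F_1(\qt,\qt;1;z)$.

On the other hand, summing over $l$ and applying Gauss's quadratic transformation gives
$$\sum_ld_lt^l=\frac1{1-t}\,{}_2F_1\Big(\qt,\hf;1;\frac{-4t}{(1-t)^2}\Big)=\frac{\Phi(t^2)}{\sqrt{1-t}}.$$
At $t=\sin\theta$, the even part of this series is $\Phi(\sin^2\theta)\cos(\theta/2)/\cos\theta$. Thus $\sigma_j\equiv d_{2j}$.
\end{proof}

\begin{theorem}\label{recap}
For $X,Y\in\{Q,S\}$ and $k\ge1$, the graphs $[X,\xi^kY]$ and $[\kappa X,\xi^{k-1}\kappa Y]$ have equal extended graph permanents.
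\end{theorem}

\begin{proof}
Propositions \ref{kappa} and \ref{xi} give $T_{\xi Z}\doteq ABAC\,T_Z$ for every block $Z$. They also give
\begin{align*}
\langle X,\xi^kY\rangle&\doteq\nu\big(T_X\cdot(ABAC)^{k-1}T_Y\big),\\
\langle\kappa X,\xi^{k-1}\kappa Y\rangle&\doteq\mu\big(T_X\cdot(ACAB)^{k-1}T_Y\big).
\end{align*}
These agree by \eqref{rev} and Lemma \ref{caps}.
\end{proof}

\section{Computation of Small Cases}

The graph $P_{8,10}$ needs a separate argument. We reduce it and the zig-zag graph to the same single sum.

\subsection{Zig-zag graphs}

Put $H_k=\sum_{i=0}^{k-1}\big(\frac1{i+1/2}-\frac1{i+1}\big)$.

\begin{proposition}\label{zig}
For $\Gamma=C^{2m}_{1,2}$ with $m\ge3$,
$$\langle F_\Gamma\rangle\doteq\sum_{k=0}^nc_k^{2m}\Big(1+\frac m2(4k+1)H_k\Big).$$
\end{proposition}

\begin{proof}
Since $\mu(g)\doteq(ABg)_n$, Lemma \ref{strip} and \eqref{rev} show that $\langle F_\Gamma\rangle$ is $\doteq$ the constant term of $Z^{m-1}s^n$. Here $Z$ is the operator on $\mathbb Q[s]$ given by $(Zf)_j=c_j^2\sum_{i\ge j}c_{i-j}f_i$.

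Let $R_k={}_2F_1(-k,k+\hf;1;s)$. By \eqref{PS},
$${}_3F_2(j-k,\,j+k+\hf,\,\hf;\,j+1,\,j+1;\,1)=c_k^2/c_j^2,$$
which says that $ZR_k=c_k^2R_k$. Also $R_k=J_k(1-s)$ with $\delta=0$, so \eqref{moment} gives
$$s^n=\frac1{p\,c_n}\sum_{k=0}^n(4k+1)\,c_k\,\frac{(\hf-\frac p2)_k}{(1+\frac p2)_k}\,R_k.$$
Therefore $\langle F_\Gamma\rangle\doteq\Omega/p$, where
$$\Omega=\sum_{k=0}^n(4k+1)\gamma_k,\qquad\gamma_k=c_k^{2m-1}\frac{(\hf-\frac p2)_k}{(1+\frac p2)_k}\equiv c_k^{2m}\pmod p.$$
Reversing the rising factorials, and expanding to first order in $p$, we find
$$\frac{\gamma_{n-k}}{\gamma_n}=\Big(\frac{(\hf-\frac p2)_k}{(1-\frac p2)_k}\Big)^{2m-1}\frac{(\hf-p)_k}{k!}\equiv\gamma_k(1-mpH_k)\pmod{p^2}.$$
Substituting this into $\Omega=\sum_k(2p-4k-1)\gamma_{n-k}$ gives
$$(1+\gamma_n)\,\Omega\equiv p\,\gamma_n\sum_kc_k^{2m}\big(2+m(4k+1)H_k\big)\pmod{p^2}.$$
As $\gamma_n\equiv1\pmod p$, the result follows.
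\end{proof}

\subsection{A third graph with eight loops}\label{theta}

For blocks $X$ and $Y$, form $X\circ Y$ by identifying terminals $1,3$ of $X$ with terminals $2,4$ of $Y$. The identified vertices cease to be terminals. Let $L$ be the block with edges $12,24,43,31$. Let $D$ be the block with two non-terminals $y,y'$ and edges $yy',y1,y2,y3,y'2,y'3,y'4,14$. Define
$$\Theta=[L,\ Q\circ Q\circ D].$$

\begin{lemma}\label{thetasum}
$\langle F_\Theta\rangle\doteq\sum_{k=0}^nc_k^4d_{2k}^2$.
\end{lemma}

\begin{proof}
Put $\lambda=1-V/U$, and write a block as $X=U^{2n}\sum_{j=0}^{2n}X^{(j)}\lambda^j$. Let it act on polynomials by $g\mapsto\iint X\,g(x_1,x_3)\,\d x_1\d x_3$. If $\deg g\le2n+j$, then translation invariance gives $\int(y-x)^{2n-j}g(y)\,\d y=g^{(j)}(x)/j!$. It follows that, for $0\le l\le2n$, the monomial $U^{2n}\lambda^j$ sends $x_{13}^{2n-l}$ to
$$(-1)^j\binom{2n-l+j}j\binom{2n-l}jx_{24}^{2n-l}=\varphi_j(l)\,x_{24}^{2n-l}.$$
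The eigenvalues $E_X(l)=\sum_jX^{(j)}\varphi_j(l)$ are therefore multiplicative under $\circ$.

We have $L\doteq U^{2n}\lambda^n$, so \eqref{pair} gives $\langle L,X\rangle\doteq X^{(n)}$. Also
$$\sum_{l=0}^{2n}\varphi_j(l)=(-1)^j\binom{2j}j\binom{p+j}{2j+1},$$
which is $1$ for $j=n$ and $0$ for all other $j\le2n$. Hence
$$\langle L,X\rangle\doteq\sum_{l=0}^{2n}E_X(l).$$

Since $Q\doteq U^{2n}(1-\lambda)^n$, equation \eqref{clausen} gives $E_Q(l)\doteq P_l(0)^2$. This is $c_k^2$ for $l=2k$, and zero for odd $l$. It remains to show that $E_D(2k)\doteq d_{2k}^2$.

Set $x_2=0$ and $x_3=\infty$, so that $\lambda=x_4/x_1$. Integrating out $y$ and then $y'$ gives
$$D\doteq U^{2n}(1-\lambda)^n\sum_jc_j^3\lambda^j.$$
Choose $0\le\alpha\le2n$ with $\alpha\equiv-1/4$, and put $\alpha'=2n-\alpha\equiv-3/4$. At $(0,1,\infty,1-\lambda)$, the covariant $M_{\alpha'}\circ M_\alpha$ is
\begin{multline*}
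\int y^\alpha(y-1)^{\alpha'}(y-1+\lambda)^\alpha\,\d y\cdot\int y^{\alpha'}(y-1)^\alpha(y-1+\lambda)^{\alpha'}\d y\\
=\sum_j\binom\alpha j^2\lambda^j\cdot\sum_j\binom{\alpha'}j^2\lambda^j.
\end{multline*}
Modulo $\lambda^p$, this product is $\Phi(\lambda)\,{}_2F_1(\frac34,\frac34;1;\lambda)$. By Euler's transformation and Clausen's formula, that equals
$$(1-\lambda)^{-1/2}\Phi(\lambda)^2=(1-\lambda)^{-1/2}\sum_jc_j^3\lambda^j.$$
Thus $D\doteq M_{\alpha'}\circ M_\alpha$. The covariant $M_{\alpha'}=U^{2n}(1-\lambda)^\alpha$ has eigenvalues $d_l$. The covariant $M_\alpha$ is obtained from it by exchanging $x_2$ and $x_4$, so it has eigenvalues $(-1)^ld_l$.
\end{proof}

The next identity holds over $\mathbb Q$. Apart from the explicit form of the coefficients of $f$, it is the case $\tilde3$ of \cite[Section 3.2]{Alm}. We include a proof.

\begin{lemma}\label{wronsk}
Let $f=\sum_{k\ge0}c_k^2d_{2k}z^k$. Then, for all $r\ge0$,
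$$[z^r]f^2=\sum_{k=0}^rc_k^5c_{r-k}^5\big(1+5(2k-r)H_k\big).$$
\end{lemma}

\begin{proof}
Let $\vartheta=z\,\d/\d z$, and write $y'$ for $\vartheta y$. The series
$$w_0=\sum_kc_k^5z^k,\qquad w_1=w_0\log z+5\sum_kc_k^5H_kz^k$$
are the first two Frobenius solutions of the operator $\vartheta^5-z(\vartheta+\hf)^5$. The claim is that $f^2=w_0w_1'-w_1w_0'$.

One checks directly that
$$(l+1)^2\varphi_j(l+1)-l^2\varphi_j(l-1)=(2l+1)\big((2j+1)\varphi_j(l)-2j\varphi_{j-1}(l)\big).$$
Hence $(l+1)^2d_{l+1}-l^2d_{l-1}=(l+\hf)d_l$. Put $g=\sum_k(2k+1)^2c_k^2d_{2k+1}z^k$. The even and odd cases of this recurrence read
$$(1-z)g=(2\vartheta+\hf)f,\qquad z(2\vartheta+\tfrac32)g=16\vartheta^4f-16z(\vartheta+\hf)^4f.$$
Eliminating $g$ shows that $f$ is annihilated by $\vartheta^2a\vartheta^2+\vartheta b\vartheta+q$, where
$$a=1-z,\qquad\rho=\frac za,\qquad b=-\frac z2-\frac\rho4,\qquad q=-\frac z{16}-\frac{\rho'}{16}+\frac\rho{64}.$$

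Let $y_0=f,y_1,y_2$ be the Frobenius solutions of this operator with leading terms $1$, $\log z$ and $\hf\log^2z$. For a solution $y$ put $u=ay''$ and $v=u'+by'$, so that $v'=-qy$. For a pair of solutions $y_i,y_j$ write $y\wedge u=y_iu_j-y_ju_i$, and so on. Then $\omega_{ij}=y\wedge v-y'\wedge u$ is constant. The leading terms give $\omega_{01}=\omega_{02}=0$ and $\omega_{12}=-1$.

Take a pair with $\omega_{ij}=0$, and put $Y=y\wedge y'$ and $T=y\wedge v=y'\wedge u$. Differentiating, we get
$$(aY')'+bY=2T,\qquad a(T''-qY)=u\wedge v,\qquad(u\wedge v)'=-bT'+aqY'.$$
So $(\vartheta a\vartheta+b)\,\vartheta\,(\vartheta a\vartheta+b)Y=2(aqY)'+2aqY'$. We have $\vartheta a\vartheta+b=\sqrt a\,(\vartheta^2-\rho/4)\sqrt a$. It follows that $\sqrt a\,Y$ is annihilated by
$$\Big(\vartheta^2-\frac\rho4\Big)\Big(a\vartheta-\frac z2\Big)\Big(\vartheta^2-\frac\rho4\Big)-4q\vartheta-2q'=\vartheta^5-z(\vartheta+\hf)^5.$$
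This last equality is checked by expanding, with $z\rho=\rho-z$.

Comparing leading terms, the pairs $(y_0,y_1)$ and $(y_0,y_2)$ give $\sqrt a\,Y=w_0$ and $\sqrt a\,Y=w_1$ respectively. Therefore, with determinants taken over $y_0,y_1,y_2$,
$$w_0w_1'-w_1w_0'=a\,y_0\det(y,y',y'')=y_0\det(y,y',u).$$
Since $\det(y,y,v)=0$, the last determinant is $-(y_0\omega_{12}+y_1\omega_{20}+y_2\omega_{01})=y_0$.
\end{proof}

\begin{proposition}\label{thetazig}
The graphs $\Theta$ and $C^{10}_{1,2}$ have equal extended graph permanents.
\end{proposition}

\begin{proof}
We have $c_{n-k}^2d_{2n-2k}\equiv c_k^2d_{2k}$, so Lemma \ref{thetasum} gives $\langle F_\Theta\rangle\doteq[z^n]f^2$. Apply Lemma \ref{wronsk} with $r=n$, and use $c_{n-k}\doteq c_k$ and $2k-n\equiv(4k+1)/2$. The result is the sum in Proposition \ref{zig} for $m=5$.
\end{proof}

\subsection{Graphs of the census}

\begin{theorem}\label{small}
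The extended graph permanents agree within each of the sets
$$\{P_{6,1},P_{6,4}\},\qquad\{P_{8,1},P_{8,10},P_{8,22},P_{8,40}\},\qquad\{P_{8,3},P_{8,32},P_{8,34}\}.$$
Further, $\GP(P_{7,8})\doteq-\GP(P_{4,1})^2$.
\end{theorem}

\begin{proof}
The graphs $P_{6,1}$, $P_{6,4}$, $P_{8,1}$ and $P_{8,40}$ are $C^8_{1,2}$, $C^8_{1,3}$, $C^{10}_{1,2}$ and $C^{10}_{1,4}$. These are covered by Theorem \ref{unfold}.

The other graphs that we use are listed in Appendix \ref{graphs}. By inspection they are primitive and irreducible. They therefore occur in the table of \cite[Appendix A]{Crump}, from which we identify them. Call two vertices \emph{twins} if they have the same neighbours.

By Proposition \ref{thetazig} and the table, $\Theta$ is one of $P_{8,1}$, $P_{8,10}$, $P_{8,22}$, $P_{8,40}$. It has both twins and triangles, so it is neither of the circulants. The graphs $P_{8,10}$ and $P_{8,22}$ differ by a twist. This settles the second set.

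Let $\Lambda=[Q,\kappa\xi Q]$ and let $\Sigma$ be its unfolding. Let $\Lambda'$ be the twist of $\Lambda$ given in Appendix \ref{graphs}. These three graphs have equal extended graph permanents. They are pairwise non-isomorphic: only $\Sigma$ has two triangles with a common edge, and $\Lambda$ has twins while $\Lambda'$ does not. Since $\Lambda=[\kappa Q,\xi Q]$, their common value is
$$\mu(T_Q\cdot AC\,T_Q)\doteq\sum_jc_j^2\Big(\sum_ic_i^3c_{i+j}\Big)^2,$$
where $0\le i+j\le n$. This is $0$ for $p=5$, and $\pm1$ for $p=7$. The only eight-loop graphs in the table with these values are $P_{8,3}$, $P_{8,32}$ and $P_{8,34}$. So these are our three graphs.

Finally, in $[Q,\xi S]$ the non-terminal of $S$ and the terminals $1,3$ of $Q$ form a $3$-vertex cut. It exhibits this graph as two octahedra $P_{4,1}$ glued along a triangle. By the product property and Theorem \ref{recap}, the graph $[\kappa Q,\kappa S]$ has value $\doteq-\GP(P_{4,1})^2$. This is $1$ for $p=5$, and $\pm2$ for $p=7$. The only seven-loop graph in the table with these values is $P_{7,8}$.
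\end{proof}

\section{Comparison with the Period}

Write $\mathcal P(\Gamma)$ for the period. We use the values $\mathcal P(K_5)=6\zeta(3)$, $\mathcal P(P_{4,1})=20\zeta(5)$, $\mathcal P(P_{6,4})\approx71.5$ and $\mathcal P(P_{7,8})\approx183.0$ from \cite{Sphi4}. We also use the zig-zag theorem \cite{BSZigzag}. It gives $\mathcal P(C^{2m}_{1,2})=4\,\mathrm{Cat}_{2m-3}\,\zeta(4m-7)$, where $\mathrm{Cat}_r$ is the Catalan number.

\begin{theorem}\label{periods}
For all $m\ge4$,
$$\mathcal P(C^{2m}_{1,m-1})<72\,(6\zeta(3))^{m-4}<168\cdot9^{m-4}<\mathcal P(C^{2m}_{1,2}).$$
\end{theorem}

\begin{proof}
The last inequality holds because $\mathrm{Cat}_5=42$, and $\mathrm{Cat}_{r+1}>3\,\mathrm{Cat}_r$ for $r\ge5$. The middle one is clear.

For the first we use position space \cite[Theorem 2.7]{Sphi4}. Let $\mathcal H$ be the Hilbert space of functions on $\mathbb R^4\times\mathbb R^4$ that are homogeneous of degree $-4$ and square integrable modulo scaling. Define the symmetric operator
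$$(Kg)(x_1,x_2)=\int\frac{g(y_1,y_2)}{\prod_{i,j}|x_i-y_j|^2}\,\frac{\d^4y_1\,\d^4y_2}{\pi^4}.$$
Place one of the $m$ pairs of $C^{2m}_{1,m-1}$ at $0$ and $\infty$, and put $g_0=K(|y_1|^{-2}|y_2|^{-2})$. Normalize the inner product so that $(g_0,g_0)=\mathcal P(P_{6,4})$. Then $\mathcal P(C^{2m}_{1,m-1})=(g_0,K^{m-4}g_0)$. So it suffices to show that $\|K\|\le6\zeta(3)$.

For $\eta_1=|y_1-y_2|^{-2}$, the integral $K\eta_1$ is the one that defines the period of $K_5$. Thus $K\eta_1=6\zeta(3)\eta_1$. By inversion, the same holds for $\eta_2=\eta_1|y_1|^{-2}|y_2|^{-2}$. The function $\eta=\sqrt{\eta_1\eta_2}$ is positive and homogeneous of degree $-4$. The Cauchy--Schwarz inequality gives $K\eta\le6\zeta(3)\eta$. Schur's test now gives the bound on $\|K\|$.
\end{proof}

\begin{corollary}\label{converse}
For every $\ell\ge6$ there are two primitive graphs with $\ell$ loops, equal extended graph permanents and different periods. If $\ell$ is even, both may be chosen irreducible. For every $k\ge1$, there are $k+1$ primitive graphs with $6k+1$ loops, equal extended graph permanents and pairwise different periods.
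\end{corollary}

\begin{proof}
For $\ell=2m-2$, use the two circulants, which are $4$-connected. For $\ell=7$, use $P_{7,8}$ and $[Q,\xi S]$. The period of the latter is $(20\zeta(5))^2>400$.

Gluing along a triangle preserves primitivity and multiplies periods \cite[Theorem 2.10]{Sphi4}. It also multiplies extended graph permanents, up to a factor $-1$ \cite{Crump}. Each of our seven-loop graphs has two edge-disjoint triangles. Gluing both graphs to $C^{\ell-4}_{1,2}$ covers all odd $\ell\ge9$. For the last claim, glue a chain of $k$ graphs, of which $j$ are $P_{7,8}$ and the rest are $[Q,\xi S]$, for $0\le j\le k$.
\end{proof}

\section{Conclusion}

The symmetries of the extended graph permanent are strictly more than those of the period. The additional ones found here come from the quadratic substitution $s=-(1-t)^2/4t$, and from the reversal $s\mapsto1/s$ that it makes available.

Of the coincidences in \eqref{list}, only the pair $P_{8,6}$, $P_{8,39}$ is left open. Crump's table also contains the pairs $P_{8,30},P_{8,36}$ and $P_{8,31},P_{8,35}$. These are expected to have equal periods \cite{Crump,PY}, and we have not considered them. Our results do not decide whether equal periods imply equal extended graph permanents.

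Both of our operations act on a whole graph at once. It would be interesting to know whether some operation that changes only one side of a small vertex cut can preserve the extended graph permanent and change the period.

\appendix
\section{The graphs used in Theorem \ref{small}}\label{graphs}

We write $v:\,\dots$ for a list of neighbours of $v$. Every edge appears at least once.

\medskip\noindent
$\boldsymbol\Lambda$. The vertices $u$ and $u'$ are each joined to $x_1,x_2,x_3,x_4$. The vertices $w_1w_2w_3w_4$ form a cycle, and $x_i$ is joined to $w_{i-1}$ and $w_i$.

\medskip\noindent
$\boldsymbol{\Lambda'}$. The set $\{u,u',w_2,w_4\}$ separates $\{x_1,x_2,w_1\}$ from the rest of $\Lambda$. On that side, exchange $u$ with $w_2$ and $u'$ with $w_4$. The new neighbourhoods are
$$x_1:w_1,w_2,w_4,u';\qquad x_2:w_1,w_2,w_4,u;\qquad w_1:x_1,x_2,u,u'.$$

\noindent
$\boldsymbol\Sigma$.
\begin{gather*}
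a_0:b_0,c_0,b_1,a_1;\qquad b_0:c_0,b_1,o;\qquad c_0:a_1,c_1;\qquad a_1:c_1,a_2;\\
b_1:a_2,b_2;\qquad a_2:b_2,a_3;\qquad a_3:b_2,c_1,o;\qquad o:b_2,c_1.
\end{gather*}

\noindent
$\boldsymbol\Theta$. The vertices $q$ and $q'$ are each joined to $r,r',2,4$. The other edges are
$$y:y',r,1,3;\qquad y':r,r',3;\qquad1:r',2,3;\qquad4:2,3.$$

\noindent
$\boldsymbol{[\kappa Q,\kappa S]}$. The vertices $y$ and $y'$ are each joined to $1,2,3,4$. The other edges are
$$z:1,2,4;\qquad z':2,3,4;\qquad v:1,3,z,z'.$$

\end{document}
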